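\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hmargin=2.3cm,vmargin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lp}{\mathrm L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\et}{\quad\hbox{\&}\quad}

\title{The complete cutoff profile of Brownian motion on the unitary quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the Lebesgue decomposition of the Brownian motion on $U_N^+$ for every $N\ge2$ and every positive time. We deduce its cutoff profile on the whole window, with an error of optimal order $\ln N/N^2$ that is uniform in time and in the parameters.
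\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d_N(t)$ be the total variation distance to equilibrium, at time $t$, of the $N$-th member of a sequence of Markov processes. There is \textit{cutoff} at time $t_N$ when $d_N$ falls from $1$ to $0$ during an interval of length $o(t_N)$ around $t_N$. The shape of the fall is recorded by a \textit{cutoff profile}: a continuous function $\Phi$, non-increasing from $1$ to $0$, such that for some $s_N=o(t_N)$,
$$
d_N(t_N+cs_N)\underset{N\to\infty}{\longrightarrow}\Phi(c),\quad c\in\R.
$$

For random transpositions, the cutoff is due to P. Diaconis and M. Shahshahani \cite{DS81} and the profile to L. Teyssier \cite{Tey20}. P.-L. M\'eliot proved cutoff for Brownian motion on the classical simple compact Lie groups \cite{Mel14}, and A. Freslon for random walks on the orthogonal quantum group $O_N^+$ \cite{Fre19}. Complete profiles for the Brownian motions on $O_N^+$ and $S_N^+$ were then found by A. Freslon, L. Teyssier and S. Wang \cite{FTW21}. In these two cases the characters commute, so the question reduces to one about measures on an interval.

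The characters of the unitary quantum group $U_N^+$ do not commute. J. Delhaye \cite{Del24} constructed on it a family of Brownian motions $\psi^{(\alpha,\beta)}$, and studied them through the law $\widetilde\mu_N$ of one variable $x$, the normalised real part of the fundamental character, at time
$$
t_N=\alpha^{-1}N\big(\ln(\sqrt2N)+c\big).
$$
Assuming that $\beta\ln N/\alpha\to r\in[0,\infty]$, he proved in \cite[Thm 7.3]{Del24} that
\begin{equation}\label{old}
\lim_{N\to\infty}\dtv(\widetilde\mu_N,\nu)=\dtv(\eta_c^r,\nu)\ \ (c>0)\et
\liminf_{N\to\infty}\dtv(\widetilde\mu_N,\nu)\ge\dtv(\eta_c^r,\nu)\ \ (c\in\R).
\end{equation}
Here $\nu$ is the semicircle law and $\eta_c^r$ is a mixture of free Meixner laws. For $c<0$ the process has a singular part, which was left unidentified, and convergence was conjectured. The later work \cite{Del26} on reflection quantum groups also gives only a lower bound for $c<0$.

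We determine the profile for all $c$ and all $r$. Let $x,x'$ be free standard semicircular variables for a trace $h$. Let $T_r$ have law $\mathcal N(0,2r)$, with $T_\infty$ uniform on $[0,2\pi]$, and set
$$
\Phi_r(c)=h\bigg(\Big(1-\E\Big[\big(1-e^{-c}(x\cos T_r+x'\sin T_r)+e^{-2c}\big)^{-1}\Big]\Big)_+\bigg).
$$
Theorem \ref{main} gives an absolute constant $C$ such that, for all $N\ge2$, $\alpha>0$, $\beta\ge0$ and all $c$ with $t_N>0$, the distance to the Haar state satisfies
$$
\Big|\dtv\big(\psi^{(\alpha,\beta)}_{t_N},h\big)-\Phi_{\beta t_N/N}(c)\Big|\le C\,\frac{\ln N}{N^2}.
$$
The order of the error is optimal. In particular the profile is $\Phi_r$ when $\beta\ln N/\alpha\to r$. For $c\le-\ln2$ it equals $1-e^{2c}$, whatever the value of $r$. This rests on Theorem \ref{lebesgue}, which gives, at fixed $N$ and $t$, the density of the process, its singular part, and a necessary and sufficient condition for absolute continuity.

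We also prove the conjectured convergence: the first limit in \eqref{old} holds for every real $c$ (Theorem \ref{marginal}). However, \emph{that limit is the profile of the Brownian motion only when $r=0$}, because
$$
\Phi_r(c)>\dtv(\eta_c^r,\nu),\quad c\in\R,\ r\in(0,\infty]
$$
(Proposition \ref{strict}). This corrects the passage from $\widetilde\mu_N$ to $\psi_{t_N}^{(\alpha,\beta)}$ at the end of the proof of \cite[Thm 7.3]{Del24}. That step requires the limit of the process on an irreducible character to depend only on the length of the word labelling it. But the words $+-$ and $++$ give $e^{-2c}/2$ and $e^{-2c-4r}/2$ respectively.

The obstacle for $c<0$ is that the Fourier series of the density diverges. We avoid it by computing the \emph{inverse} of the density, which is an explicit bounded operator. For $\beta=0$ the process has the multiplicative form of a conditionally free product \cite{BLS96}. \'E. Ricard \cite[Sec 4]{Ric06} used reciprocal densities to recover a free product state from a conditionally free one, and Proposition \ref{identity} is the counterpart of his idea in our setting. We also realise the process in a perturbation of the regular representation, in the spirit of the work of T. Pytlik and R. Szwarc on free groups \cite{PS86}.

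\section{Preliminaries}

This section fixes the notation and introduces the profile. More background can be found in \cite[Sec 2]{Del24}.

\subsection{Free unitary quantum groups}

Let $N\ge2$. The $*$-algebra $\mathcal O(U_N^+)$ is generated by elements $(u_{ij})_{1\le i,j\le N}$, subject to the unitarity of $(u_{ij})$ and $(u_{ij}^*)$. We write $C(U_N^+)$ for its universal C*-algebra, $h$ for the Haar state, which is a trace, and $\Lambda:C(U_N^+)\to\Lp^\infty(U_N^+)$ for the regular representation.

We use the following results of T. Banica \cite{Ban97}. The irreducible characters $\chi_w$ are orthonormal and are labelled by the words $w$ on $\{+,-\}$. We have $\chi_\emptyset=1$ and $\chi_+=\chi_-^*=\sum_iu_{ii}$, and for letters $\epsilon,\epsilon'$,
\begin{equation}\label{fusion}
\chi_{w\epsilon}\chi_{\epsilon'w'}=\chi_{w\epsilon\epsilon'w'}+\mathbf 1_{\epsilon\ne\epsilon'}\,\chi_w\chi_{w'}.
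\end{equation}
Their span, the \textit{central algebra} $\mathcal O(U_N^+)_0$, is the free algebra on $\chi_\pm$. Under $h$, the element $\chi_+$ is a standard circular variable.

Let $\E_0$ be the $h$-preserving conditional expectation from $\mathcal O(U_N^+)$ onto the central algebra. A state $\psi$ is \textit{central} if $\psi=\psi\circ\E_0$. We write $\bar\epsilon$ for the letter opposite to $\epsilon$, and $\kappa(w)$ for the number of $+$ minus the number of $-$ in $w$. The \textit{blocks} of $w$ are its maximal alternating subwords. A nonempty word is determined by its first letter and the lengths of its blocks.

The automorphisms $\gamma_\theta:u_{ij}\mapsto e^{\mathrm i\theta}u_{ij}$ multiply every coefficient of the representation $w$ by $e^{\mathrm i\theta\kappa(w)}$. Hence they preserve $h$ and commute with $\E_0$. Set
$$
x=\frac{\chi_++\chi_-}{\sqrt2},\quad x'=\gamma_{\pi/2}(x)\et x_\theta=\gamma_\theta(x)=x\cos\theta+x'\sin\theta.
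$$
Under $h$, the variables $x$ and $x'$ are free and have the semicircle law $\nu$ on $[-2,2]$. The orthonormal polynomials of $\nu$ are given by $P_0=1$, $P_1(y)=y$ and $yP_n=P_{n+1}+P_{n-1}$. They satisfy $|P_n|\le n+1$ on $[-2,2]$. An induction using \eqref{fusion} gives, as in \cite[Prop 4.3]{Del24},
\begin{equation}\label{radial}
P_n(x_\theta)=2^{-n/2}\sum_{|w|=n}e^{\mathrm i\theta\kappa(w)}\chi_w.
\end{equation}
We will also use $Y=P_2(x')$, which is free from $x$ and satisfies $h(Y)=0$ and $h(Y^2)=1$.

\subsection{The distance and the profile}

For states on $C(U_N^+)$, the total variation distance is $\dtv(\varphi,\psi)=\frac12\|\varphi-\psi\|$. For $F\in\Lp^1(U_N^+)$ we write $F\cdot h$ for the functional $a\mapsto h(F\Lambda(a))$, and call such functionals \textit{absolutely continuous}. A positive functional $\sigma$ is \textit{carried by $\ker\Lambda$} if its restriction to this ideal has norm $\sigma(1)$. This is the analogue of a measure living outside the support of the reference measure.

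\begin{lem}\label{tv}
Let $\sigma$ be carried by $\ker\Lambda$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item For any real random variable $T$, the functional $\E[\sigma\circ\gamma_T]$ is carried by $\ker\Lambda$.
\item If $\psi=F\cdot h+\sigma$ is a state with $F\ge0$, then $\dtv(\psi,h)=h((1-F)_+)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(z_n)$ be an increasing approximate unit of $\ker\Lambda$. The hypothesis means that $\sigma(z_n)\to\sigma(1)$. Each $(\gamma_\theta(z_n))_n$ is again an approximate unit of $\ker\Lambda$, so (i) follows by dominated convergence.

The limit $z$ of $(z_n)$ in $C(U_N^+)^{**}$ is a central projection. It supports $\sigma$, while $1-z$ supports $(F-1)\cdot h$. Therefore
$$
\|\psi-h\|=\|F-1\|_1+\sigma(1)=\|F-1\|_1+h(1-F)=2h((1-F)_+).\qedhere
$$
\end{proof}

For self-adjoint $Z$, the number $h(Z_+)$ is the maximum of $h(Ze)$ over projections $e$. In particular $F\mapsto h((1-F)_+)$ is $1$-Lipschitz for the $\Lp^1$-norm.

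For $q\in\R$, define
$$
G_q(y)=1-qy+q^2\et\nu_q=G_q^{-1}\nu+(1-q^{-2})_+\,\delta_{q+1/q},
$$
with $\nu_0=\nu$. This is the shifted free Meixner law characterised by $\nu_q(P_n)=q^n$ for all $n$ (see \cite[Lem 3.12]{FTW21}; negative $q$ follow by reflection). We have $G_q^{-1}=\sum q^nP_n$ for $|q|<1$, and $G_q=q^2G_{1/q}$. Hence, for $q>0$,
\begin{equation}\label{moments}
\int G_q^{-1}\dd\nu=\min(1,q^{-2})\et|1-q^2|\int G_q^{-2}\dd\nu=\min(1,q^{-2})\quad(q\ne1).
\end{equation}
Since $q\,\partial_qG_q=G_q+q^2-1$, it follows that
\begin{equation}\label{lip}
\|G_q^{-1}-G_{q'}^{-1}\|_{\Lp^1(\nu)}\le2\,|\ln(q/q')|,\quad q,q'>0.
\end{equation}

\begin{de}
For $c\in\R$ and $r\in[0,\infty]$, with $T_r$ as in the introduction, we set
$$
F_{c,r}=\E\big[G_{e^{-c}}(x_{T_r})^{-1}\big]\in\Lp^1(U_N^+)\et\Phi_r(c)=h\big((1-F_{c,r})_+\big).
$$
\end{de}

These objects only involve the joint law of $x$ and $x'$, so they do not depend on $N$.

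\begin{lem}\label{profile}
The map $(c,r)\mapsto F_{c,r}$ is continuous from $\R\times[0,\infty]$ to $\Lp^1$. Moreover,
$$
\Phi_r(c)=1-e^{2c}\quad(c\le-\ln2)\et\Phi_r(c)=\frac4{3\pi}e^{-r-c}+O(e^{-2c})\quad(c\to\infty).
$$
\end{lem}

\begin{proof}
By \eqref{lip}, the map is $2$-Lipschitz in $c$. It is continuous in $r$ because $\gamma$ acts continuously on $\Lp^1$ and the law of $T_r$ modulo $2\pi$ is weakly continuous on $[0,\infty]$. If $c\le-\ln2$, then $G_{e^{-c}}\ge1$ on $[-2,2]$. Thus $F_{c,r}\le1$ and $\Phi_r(c)=1-h(F_{c,r})=1-e^{2c}$. Finally, $F_{c,r}=1+e^{-r-c}x+O(e^{-2c})$ as $c\to\infty$, and $h((-x)_+)=4/(3\pi)$.
\end{proof}

\section{The Unitary and Orthogonal Brownian Motions}

Set
$$
a_n(t)=P_n(N)\exp\big(-tP_n'(N)/P_n(N)\big).
$$
The roots of $P_n$ lie in $(-2,2)$ and are symmetric. So $P_n(N)\le N^n$ and $P_n'(N)/P_n(N)\ge n/N$, whence
\begin{equation}\label{crude}
0<a_n(t)\le(Ne^{-t/N})^n.
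\end{equation}
The \textit{Brownian motion} of parameters $(\alpha,\beta)\in\R_+^2$, constructed in \cite[Sec 3]{Del24}, is the convolution semigroup of central states given by
$$
\psi_t^{(\alpha,\beta)}(\chi_w)=e^{-\beta t\kappa(w)^2/N}\,a_{n_1}(\alpha t)\cdots a_{n_k}(\alpha t),
$$
where $n_1,\dots,n_k$ are the lengths of the blocks of $w$. (The parity entanglement $\mathfrak e_{\mathbf n}$ of \cite{Del24} is $\kappa(w)^2$.) For $\alpha=0$ the distance to $h$ is always $1$ \cite[Thm 6.1]{Del24}, so we assume that $\alpha>0$. Writing $\varphi_t=\psi_t^{(1,0)}$ and comparing values on characters, we get
\begin{equation}\label{mixture}
\psi_t^{(\alpha,\beta)}=\E\big[\varphi_{\alpha t}\circ\gamma_{T_{\beta t/N}}\big].
\end{equation}

We need three facts about $O_N^+$ (see \cite[Lem 4.2]{Bra12}, \cite[Thm 10.2]{CFK14} and \cite[Sec 2--3]{FTW21}). Its central positive functionals correspond to the finite positive measures on $[-N,N]$. Their convolution is a bilinear operation $\star$ on such measures, with
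$$
(\mu\star\mu')(P_n)=\mu(P_n)\mu'(P_n)/P_n(N).
$$
Its Brownian motion is the semigroup of probability measures $\mu_t$ with $\mu_t(P_n)=a_n(t)$.

The next lemma isolates the atom of $\mu_t$, following \cite[Sec 12.2]{Bia08} and \cite{FTW21}. For $N\ge3$, write $N=2\cosh\ell$ with $\ell>0$, and set
\begin{equation}\label{params}
p=e^{-\ell},\quad\tau=\frac t{\sqrt{N^2-4}},\quad q=e^{\ell-\tau},\quad E_k=(1-p^{2k})\exp\Big(-\frac{2\tau kp^{2k}}{1-p^{2k}}\Big).
\end{equation}

\begin{lem}\label{ortho}
For $N\ge3$ we have $E_1\mu_t=\nu_q-R\nu$, where $R=\sum_{n\ge0}q^n(1-E_{n+1})P_n$. Moreover $qp^2\le p<1$, and
\begin{equation}\label{coef}
0\le q^n(1-E_{n+1})\le p^2(1+2\tau)(n+1)(qp^2)^n.
\end{equation}
\end{lem}

\begin{proof}
Let $k=n+1$. Differentiating $P_n(N)=\sinh(k\ell)/\sinh\ell$ gives
$$
a_n(t)=\frac{\sinh(k\ell)\,e^{-\tau k\coth(k\ell)}}{\sinh(\ell)\,e^{-\tau\coth\ell}}=\frac{q^nE_{n+1}}{E_1}.
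$$
The inequality $e^{-y}\ge1-y$ yields $0\le1-E_k\le p^{2k}(1+2\tau k)$, hence \eqref{coef}. The two measures in the statement therefore have compact support and agree on every $P_n$.
\end{proof}

\begin{lem}\label{reciprocal}
For all $N\ge2$ and $t>0$, there is a continuous function $g_t:\R\to\R_+$ such that $g_t\mu_t=\nu$.
\end{lem}

\begin{proof}
We can write $\mu_t=f_t\nu$ plus at most one atom, located outside $[-2,2]$, where $f_t:[-2,2]\to[0,\infty]$ is continuous and is analytic on $(-2,2)$. For $N\ge3$ this follows from Lemma \ref{ortho}, since \eqref{coef} makes $R$ holomorphic near $[-2,2]$. For $N=2$ it follows from $a_n(t)=(n+1)e^{-tn(n+2)/6}$.

The variance of $\mu_t$ is
$$
1+(N^2-1)e^{-2tN/(N^2-1)}-N^2e^{-2t/N},
$$
which is positive by strict convexity of the exponential. So $f_t$ is not identically zero, and it is positive almost everywhere.

Choose $\delta>0$ such that $B=\{f_{t/2}<\delta\}$ has $\nu(B)<1/2$. We have $\mu_{t/2}\ge\delta(\nu-\nu|_B)\ge0$, and $\nu\star\mu=\mu(1)\nu$ for every $\mu$. Hence
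$$
\mu_t\ge\delta^2\big(\nu-2\nu(B)\nu+\nu|_B\star\nu|_B\big)\ge\delta^2\big(1-2\nu(B)\big)\nu.
$$
Thus $1/f_t$ is continuous on $[-2,2]$. Any continuous nonnegative extension that vanishes at the atom is a suitable $g_t$.
\end{proof}

\section{Inverting the Density}

For a compactly supported probability measure $\mu$ on $\R$, define a unital linear form on the central algebra by
$$
\varphi_\mu(\chi_w)=\mu(P_{n_1})\cdots\mu(P_{n_k}),
$$
where $n_1,\dots,n_k$ are the lengths of the blocks of $w$. The state $\varphi_t$ restricts to $\varphi_{\mu_t}$. In this section we find the density of $h$ with respect to $\varphi_\mu$ and study its spectrum.

\subsection{An identity in the central algebra}

Consider the self-adjoint matrix
$$
X=\begin{pmatrix}0&\chi_+\\\chi_-&0\end{pmatrix},
$$
with rows and columns indexed by $+,-$. In any representation of the central algebra by bounded operators, and for any continuous function $k$, let $\Theta_\epsilon(k)$ be the sum of the two entries in row $\epsilon$ of $k(X)$. Put $\Theta=\Theta_++\Theta_-$. The map $\Theta$ is positive and $\Theta(1)=2$.

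Let $v$ be the alternating word of length $n\ge1$ that starts with $\epsilon$, and let $\epsilon'$ be its last letter. By \eqref{fusion} and induction, the only nonzero entry in row $\epsilon$ of $P_n(X)$ is $\chi_v$, in column $\bar\epsilon'$. Therefore
\begin{equation}\label{rows}
\Theta_\epsilon(P_n)=\chi_v\et\Theta_\epsilon(P_nk)=\chi_v\,\Theta_{\bar\epsilon'}(k).
\end{equation}

\begin{prop}\label{identity}
Let $\mathcal B$ be the norm closure of the central algebra in $C(U_N^+)$ or in $\Lp^\infty(U_N^+)$. Assume that $\varphi_\mu$ extends boundedly to $\mathcal B$, and that $g\mu=\nu$ for a continuous function $g$. Then
$$
\varphi_\mu\big(a(\Theta(g)-1)\big)=h(a),\quad a\in\mathcal B.
$$
\end{prop}

\begin{proof}
If the word $w$ is empty or ends with $\epsilon$, then
\begin{equation}\label{append}
\varphi_\mu\big(\chi_w\Theta_\epsilon(k)\big)=\varphi_\mu(\chi_w)\,\mu(k).
\end{equation}
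Indeed, this is clear for $k=1$. For $k=P_n$ with $n\ge1$, the product appends to $w$ a new block of length $n$. The general case follows by uniform approximation.

Since $\mu(g)=1$, we get $\varphi_\mu(\Theta(g))=2$, which is the claim for $a=1$. Now let $w=w'v$ be a nonempty word whose last block $v$ has length $n$, first letter $\epsilon$ and last letter $\epsilon'$. Then $w'$ is empty or ends with $\epsilon$, and $\chi_w=\chi_{w'}\chi_v$. By \eqref{rows} and \eqref{append},
\begin{align*}
\varphi_\mu\big(\chi_w\Theta_{\epsilon'}(g)\big)&=\varphi_\mu(\chi_w),\\
\varphi_\mu\big(\chi_w\Theta_{\bar\epsilon'}(g)\big)&=\varphi_\mu\big(\chi_{w'}\Theta_\epsilon(P_ng)\big)=\varphi_\mu(\chi_{w'})\,\nu(P_n)=0.
\end{align*}
Adding these gives $\varphi_\mu(\chi_w(\Theta(g)-1))=0=h(\chi_w)$.
\end{proof}

\subsection{Perturbing the regular representation}

Let $\mathcal F$ be the $\Lp^2$-space of the central algebra, with orthonormal basis $e_w=\chi_w$. Let $\Omega=e_\emptyset$, and let $\Pi$ be the projection onto $\C\Omega$. Left multiplication defines a representation $\pi$ on $\mathcal F$, which is faithful on the von Neumann algebra generated by the characters.

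Let $(\mathbf e_n)$ be the canonical basis of $\ell^2(\N)$, and let $J$ be the sum of the shift and its adjoint. Let $V_\epsilon:\ell^2(\N)\to\mathcal F$ be the isometry sending $\mathbf e_0$ to $\Omega$ and $\mathbf e_n$ to the alternating word of length $n$ that starts with $\epsilon$. Every bounded self-adjoint operator $S$ on $\ell^2(\N)$ defines a $*$-representation of the central algebra by
$$
\pi_S(\chi_\epsilon)=\pi(\chi_\epsilon)+V_\epsilon(S-J)V_{\bar\epsilon}^*.
$$

\begin{lem}\label{model}
Let $\mu$ be the spectral measure of $S$ at $\mathbf e_0$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item We have $\langle\pi_S(a)\Omega,\Omega\rangle=\varphi_\mu(a)$ for every $a$ in the central algebra.
\item Let $k>0$ be continuous on $\R$, and let $m=\int k^{-1}\dd\nu$. Then $\Theta(k)\ge m^{-1}(1-\Pi)$ in the representation $\pi_S$, and $\Theta(k)\ge m^{-1}$ in the representation $\pi$.
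\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{fusion} we have $\pi(\chi_\epsilon)V_{\bar\epsilon}=V_\epsilon J$, so that $\pi_S(\chi_\epsilon)V_{\bar\epsilon}=V_\epsilon S$. Write $w=w'v$ as in the previous proof. By induction on $n$,
$$
\pi_S(\chi_v)\Omega=V_\epsilon P_n(S)\mathbf e_0=\mu(P_n)\Omega+\xi,
$$
where $\xi$ is supported by words starting with $\epsilon$.

For such a word $z$, we have $\pi_S(\chi_{w'})e_z=e_{w'z}$. This follows from \eqref{fusion} by induction on $|w'|$, because the perturbation never contributes. Indeed $V_{\bar\epsilon}^*e_z=0$, and both $V_\pm^*$ vanish on words containing $\epsilon\epsilon$. Hence $\pi_S(\chi_{w'})\xi\perp\Omega$, and
$$
\langle\pi_S(\chi_w)\Omega,\Omega\rangle=\mu(P_n)\,\langle\pi_S(\chi_{w'})\Omega,\Omega\rangle.
$$
We conclude by induction on the number of blocks.

(ii) Let $(e_{w,\epsilon})$ be the natural basis of $\mathcal F\oplus\mathcal F$. By \eqref{fusion}, $\pi(X)=\Sigma+\Sigma^*$, where $\Sigma$ is the isometry $e_{w,\epsilon}\mapsto e_{\bar\epsilon w,\bar\epsilon}$. The basis splits into forward orbits of $\Sigma$. Their initial vectors are the $e_{w,\epsilon}$ such that $w$ does not start with $\epsilon$.

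On each orbit, $\pi(X)$ is a copy of multiplication by $y$ on $\Lp^2(\nu)$, and the initial vector corresponds to the function $1$. The Cauchy--Schwarz inequality
$$
\Big|\int\xi\dd\nu\Big|^2\le m\int k|\xi|^2\dd\nu
$$
shows that on this orbit, $k(\pi(X))$ dominates $m^{-1}$ times the projection onto the initial vector.

The two orbits issued from $e_{\emptyset,\pm}$ span $\operatorname{ran}V_+\oplus\operatorname{ran}V_-$. This space reduces $\pi_S(X)$, and $\pi_S(X)=\pi(X)$ on its orthogonal complement. Each nonempty word appears in the initial vector of exactly one of the other orbits. Thus, in the representation $\pi_S$,
$$
\langle\Theta(k)\xi,\xi\rangle=\big\langle k(X)(\xi,\xi),(\xi,\xi)\big\rangle\ge m^{-1}\sum_{w\ne\emptyset}|\xi_w|^2.
$$
In the representation $\pi$, the first two orbits contribute a further $2m^{-1}|\xi_\emptyset|^2$.
\end{proof}

\subsection{The mass of the density}

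Let $g\ge0$ be continuous, with $\int g^{-1}\dd\nu\le1$. For $s\ge0$, set
\begin{equation}\label{mb}
m(s)=\int\frac{\mathrm d\nu}{g+s},\quad b(s)=\frac1{m(s)}-1-2s\et s_*=\max\{s\ge0:b(s)\ge0\}.
\end{equation}
The function $b$ is continuous on $\R_+$ and analytic on $(0,\infty)$. It satisfies $b(0)\ge0$ and tends to $-\infty$. So $s_*$ is well defined and $b(s_*)=0$. Moreover $b$ is concave, since $2m'^2\le mm''$ by the Cauchy--Schwarz inequality.

\begin{lem}\label{mass}
The operator $Q=\Theta(g)-1\in\Lp^\infty(U_N^+)$ is positive and injective, and the following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item We have $h(Q^{-1})=m(s_*)=1/(1+2s_*)$.
\item If $s_*>0$, then $Q\ge b(s)>0$ for some $s>0$.
\item We have $s_*=0$ if and only if $\int g^{-1}\dd\nu=1$ and $\int g^{-2}\dd\nu\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{model} (ii), applied to $g+s$, gives $Q\ge b(s)$ for all $s>0$. Letting $s\downarrow0$, we obtain $Q\ge0$.

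If $s_*>0$, then $b\ge0$ on $[0,s_*]$ by concavity, and $b$ is not identically zero there by analyticity. This proves (ii). It also shows that $s_*=0$ if and only if $b(0)=0$ and $b'(0^+)\le0$. Now
$$
b'(s)=\int f^2\dd\nu-2,\quad\text{where}\quad f=\frac1{m(s)(g+s)},
$$
and (iii) follows by monotone convergence.

To prove (i), let $s>s_*$. Then $b(s)<0$, and $b'(s)<0$ by concavity. The probability measure $\mu=f\nu$ therefore satisfies
$$
\varsigma:=\sum_{n\ge1}\mu(P_n)^2=\int f^2\dd\nu-1<1,\quad\text{so that}\quad\sum_w|\varphi_\mu(\chi_w)|^2=1+2\sum_{k\ge1}\varsigma^k<\infty.
$$
Hence $\varphi_\mu$ has an $\Lp^2$-density, and Proposition \ref{identity} applies in $\Lp^\infty(U_N^+)$. The element $\Theta(1/f)-1=m(s)(Q-b(s))$ is invertible in $\mathcal B$. Taking its inverse for $a$, we get
$$
h\big((Q-b(s))^{-1}\big)=m(s).
$$
Let $s\downarrow s_*$. By monotone convergence, $Q$ is injective and $h(Q^{-1})=m(s_*)$.
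\end{proof}

\section{The Limit Profile}

For $t>0$, the function $g_t$ of Lemma \ref{reciprocal} satisfies $\int g_t^{-1}\dd\nu\le1$. We may therefore define
$$
Q_t=\Theta(g_t)-1\in C(U_N^+)\et D_t=\Lambda(Q_t)^{-1}\in\Lp^1(U_N^+).
$$
From now on, the notation \eqref{mb} refers to $g=g_t$.

\subsection{The Lebesgue decomposition}

\begin{thm}\label{lebesgue}
Let $N\ge2$, $t>0$, $\alpha>0$ and $\beta\ge0$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item We have $\varphi_t=D_t\cdot h+\sigma_t$, where $\sigma_t$ is positive, is carried by $\ker\Lambda$ and has mass $2s_*/(1+2s_*)$. On the closure of the central algebra, $\sigma_t$ is a multiple of a pure state.
\item Let $T=T_{\beta t/N}$. Then
$$
\psi_t^{(\alpha,\beta)}=\E[\gamma_T(D_{\alpha t})]\cdot h+\E[\sigma_{\alpha t}\circ\gamma_T],
$$
and the second term is carried by $\ker\Lambda$. Consequently,
$$
\dtv\big(\psi_t^{(\alpha,\beta)},h\big)=h\Big(\big(1-\E[\gamma_T(D_{\alpha t})]\big)_+\Big).
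$$
\item The state $\psi_t^{(\alpha,\beta)}$ is absolutely continuous if and only if $\sum_{n\ge1}a_n(\alpha t)^2\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\mathcal B$ be the closure of the central algebra in $C(U_N^+)$. For $a\in\mathcal O(U_N^+)$, the equality $\varphi_t(aa')=\varphi_t(\E_0[a]a')$ holds for $a'$ in the central algebra, hence for $a'\in\mathcal B$. Proposition \ref{identity} then gives
$$
\varphi_t(aQ_t)=h(a).
$$
Extend $\varphi_t$, $h$ and $\Lambda$ normally to $C(U_N^+)^{**}$. By weak* density, the last identity holds for all $a\in C(U_N^+)^{**}$.

Let $e\in C(U_N^+)^{**}$ be the kernel projection of $Q_t$, and let $k_n(y)=y/(y^2+1/n)$. Then $k_n(Q_t)Q_t$ increases to $1-e$, and $\Lambda(k_n(Q_t))\to D_t$ in $\Lp^1$ by Lemma \ref{mass}. Replacing $a$ by $ak_n(Q_t)$ and passing to the limit, we get
$$
\varphi_t\big(a(1-e)\big)=h\big(D_t\Lambda(a)\big).
$$
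Since $\Lambda(Q_t)$ is injective, $\Lambda(e)=0$. Thus $\varphi_t(ea(1-e))=0$ for all $a$, and by taking adjoints $\varphi_t((1-e)ae)=0$ as well. The remainder
$$
\sigma_t(a)=\varphi_t(ae)=\varphi_t(eae)
$$
is therefore positive. Its mass is $1-h(D_t)=2s_*/(1+2s_*)$.

Assume that $\sigma_t\ne0$. By Lemma \ref{mass} (ii), $\Lambda(Q_t)\ge b(s)>0$ for some $s>0$. Take a continuous function $k:\R\to[0,1]$ with $k(0)=1$ that vanishes on $[b(s),\infty)$. Then $k(Q_t)\in\ker\Lambda$ and $k(Q_t)e=e$. So $\sigma_t$ is carried by $\ker\Lambda$.

For purity, choose $S$ with spectral measure $\mu_t$ at $\mathbf e_0$. By Lemma \ref{model} (ii), in the representation $\pi_S$ we have
$$
\Theta(g_t)-1\ge b(s)-m(s)^{-1}\Pi.
$$
The kernel of this operator meets $\Omega^\perp$ trivially, so it has dimension at most one. By Lemma \ref{model} (i), the GNS representation of $\varphi_t|_{\mathcal B}$ is given by the restriction of $\pi_S$ to the cyclic subspace of $\Omega$. A positive functional on $\mathcal B$ dominated by $\sigma_t$ is dominated by $\varphi_t$, hence is given by a vector of that subspace. It vanishes on $Q_t^2$, so the vector lies in the kernel above. All such functionals are thus proportional.

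(ii) This follows from (i), Equation \eqref{mixture}, the symmetry of $T$ and Lemma \ref{tv}.

(iii) By (ii), we may assume that $(\alpha,\beta)=(1,0)$. Absolute continuity then means that $s_*=0$. By Lemma \ref{mass} (iii), this happens if and only if $\mu_t$ has a density with respect to $\nu$ whose squared $\Lp^2$-norm is at most $2$. Parseval's identity concludes.
\end{proof}

For $\beta=0$, the singular part is thus a single noncommutative atom. For $\beta>0$, it is a Gaussian average of the rotations of this atom. By \eqref{crude}, absolute continuity holds as soon as $\alpha t\ge N\ln(\sqrt2N)$. This includes the case $c=0$, which is not covered by \cite[Prop 7.2]{Del24}.

\subsection{Computation of the limit profile}

Write $\omega=\ln N/N^2$. In the next statement and its proof, $C$ and all implied constants are absolute.

\begin{prop}\label{density}
For all $N\ge2$ and $t>0$, with $c=t/N-\ln(\sqrt2N)$, we have
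$$
\big\|D_t-G_{e^{-c}}(x)^{-1}\big\|_1\le C\omega.
$$
\end{prop}

\begin{proof}
The left-hand side is at most $2$, so we may assume that $N$ is large. We work in $\Lp^\infty(U_N^+)$ and omit $\Lambda$.

If $t\ge4N\ln N$, then $e^{-c}\le\sqrt2N^{-3}$ and $D_t=\sum_w\varphi_t(\chi_w)\chi_w^*$. By \eqref{crude}, both $\|D_t-1\|_2^2$ and $\|G_{e^{-c}}(x)^{-1}-1\|_2^2$ are at most $\sum_{n\ge1}e^{-2cn}$, which is enough.

Assume now that $t\le4N\ln N$. With the notation \eqref{params}, put $\rho=\sqrt2q$ and $\delta=1-E_1$. We have $\ell=\ln N+O(N^{-2})$ and $\tau=t/N+2t/N^3+O(N^{-2})$, so that
\begin{equation}\label{asym}
\ln\rho=-c-\frac{2t}{N^3}+O(N^{-2})\et\delta=\frac{2t}{N^3}+O(N^{-2}).
\end{equation}
By Lemma \ref{ortho}, on $[-2,2]$ we have
\begin{equation}\label{gt}
g_t=\frac{(1-\delta)G_q}{1-RG_q},\quad|R|\le C\omega\et|R-\delta|\le Cq\omega^2.
\end{equation}
Set $Q=\Theta(G_q)-1=G_\rho(x)$. By \eqref{lip} and \eqref{asym}, it suffices to prove that $\|D_t-Q^{-1}\|_1\le C\omega$.

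\smallskip
\underline{Step 1: Case $\rho\ge3$.} Here $q^2/4\le G_q\le9q^2/4$ on $[-2,2]$, and $Q\ge4\rho^2/9$. Let $c_0$ be a small absolute constant.

If $q^2\omega\le c_0$, then \eqref{gt} gives $\|Q_t-Q\|\le Cq^4\omega\le2\rho^2/9$. The resolvent identity then yields $\|D_t-Q^{-1}\|\le C\omega$.

If $q^2\omega>c_0$, then $1/G_q$ and $1/g_t$ are at most $C\omega$. Both $Q$ and $Q_t$ are then at least $2/(C\omega)-1$, so their inverses are $O(\omega)$.

\smallskip
\underline{Step 2: An expansion.} From now on $\rho\le3$. By \eqref{gt}, $g_t=G_q+\delta(G_q^2-G_q)+O(\omega^2)$ uniformly on $[-2,2]$. Since $\chi_+\chi_-+\chi_-\chi_+=x^2+x'^2$, we have $\Theta(G_q^2)=\frac12\Theta(G_q)^2+q^2x'^2$. Hence, in operator norm,
\begin{equation}\label{expansion}
Q_t=Q+\frac\delta2\big(Q^2+\rho^2-1+\rho^2Y\big)+O(\omega^2).
\end{equation}
The operator $Q$ is not invertible at $\rho=1$, so the resolvent identity is no longer sufficient. Instead we bound the trace of $D_t$ from above, and the operator $D_t$ from below.

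\smallskip
\underline{Step 3: The trace.} We claim that
\begin{equation}\label{trace}
h(D_t)\le h(Q^{-1})+C\omega.
\end{equation}
Recall that $h(Q^{-1})=\min(1,\rho^{-2})$. Let $y=\rho^2-C_1\omega$, where $C_1$ is a large constant to be chosen. If $y<1+\omega$, the claim follows from $h(D_t)\le1$.

Otherwise, put $s=(y-1)(1-q^2/y)$. For $N$ large we have $s>0$ and $q/y\le3/4$. So $G_q+s=yG_{q/y}$ is bounded below, and its inverse has integral $1/y$. Thus
$$
m(s)=\frac1y-\delta\int\frac{G_q^2-G_q}{(G_q+s)^2}\dd\nu+O(\omega^2).
$$
The integral equals $1-1/y+O(s)=O(y-1)$. As $y-1\ge\omega$, we get $m(s)=1/y+O(\omega(y-1))$, and therefore
$$
b(s)=(y-1)\Big(\frac{\rho^2-y}y+O(\omega)\Big).
$$
The implied constant does not depend on $C_1$, so $b(s)\ge0$ if $C_1$ is large enough. Then $s_*\ge s$, and $h(D_t)=m(s_*)\le m(s)\le\rho^{-2}+C\omega$.

\smallskip
\underline{Step 4: The lower bound.} Let $K=(Q+\omega^2)^{-1}$ and $d=|1-\rho|+\omega$. Since $Q=(1-\rho)^2+\rho(2-x)$, we have
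$$
K\le C(d^2+2-x)^{-1}\et Q^{-1}\le C(2-x)^{-1}.
$$
The law of $2-x$ has density at most $\sqrt y$ at the point $y\ge0$. Writing $\Pi_v=\mathbf 1_{K>v}$, we deduce that
$$
\|Q^{-1}-K\|_1=\omega^2h(Q^{-1}K)\le C\omega,\quad h(K^2)\le\frac Cd\et h(\Pi_v)\le\min(1,Cv^{-3/2}).
$$

If $e,e'$ are spectral projections of $x$, freeness gives $\|eYe'\|_2^2=h(e)h(e')$. The norm $\|eYe'\|_1$ is bounded both by $\|e\|_2\|eYe'\|_2$ and by $\|eYe'\|_2\|e'\|_2$, hence by $h(e)^{3/4}h(e')^{3/4}$. Since $K=\int_0^\infty\Pi_v\dd v$, we obtain
$$
\|KYK\|_1\le\Big(\int_0^\infty h(\Pi_v)^{3/4}\dd v\Big)^2\le C.
$$
By \eqref{expansion}, the operator $Z=K(Q_t-K^{-1})K$ therefore satisfies
$$
\|Z\|_1\le C\omega\big(1+d\,h(K^2)+\|KYK\|_1\big)+C\omega^2h(K^2)\le C\omega.
$$

For positive invertible $A$, expanding $(A^{-1}-K)A(A^{-1}-K)\ge0$ gives $A^{-1}\ge2K-KAK$. Apply this to $A=Q_t+1/n$ and let $n\to\infty$. We get $D_t\ge K-Z$, whence
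$$
\|D_t-K\|_1\le h(D_t-K+Z)+\|Z\|_1\le h(D_t)-h(K)+2\|Z\|_1.
$$
The right-hand side is at most $C\omega$ by \eqref{trace} and the preceding estimates. So is $\|K-Q^{-1}\|_1$, and the proof is complete.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for all $N\ge2$, $\alpha>0$, $\beta\ge0$ and all $c$ with $t_N=\alpha^{-1}N(\ln(\sqrt2N)+c)>0$,
\begin{equation}\label{uniform}
\Big|\dtv\big(\psi_{t_N}^{(\alpha,\beta)},h\big)-\Phi_{\beta t_N/N}(c)\Big|\le C\,\frac{\ln N}{N^2}.
\end{equation}
In particular, if the parameters depend on $N$ in such a way that $\beta\ln N/\alpha\to r\in[0,\infty]$, then
$$
\dtv\big(\psi_{t_N}^{(\alpha,\beta)},h\big)\underset{N\to\infty}{\longrightarrow}\Phi_r(c),\quad c\in\R.
$$
The order in \eqref{uniform} is optimal: for fixed $c<-\ln2$, uniformly in $\alpha$ and $\beta$,
$$
\dtv\big(\psi_{t_N}^{(\alpha,\beta)},h\big)=1-e^{2c}+(1-3e^{2c})\frac{\ln N}{N^2}+O(N^{-2}).
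$$
\end{thm}

\begin{proof}
Let $t=\alpha t_N$ and $r_N=\beta t_N/N$. Each $\gamma_\theta$ is an isometry of $\Lp^1$, so Proposition \ref{density} gives
\begin{equation}\label{L1}
\big\|\E[\gamma_{T_{r_N}}(D_t)]-F_{c,r_N}\big\|_1\le C\omega.
\end{equation}
Together with Theorem \ref{lebesgue} (ii), this proves \eqref{uniform}. If $\beta\ln N/\alpha\to r$, then $r_N\to r$, and the limit follows from Lemma \ref{profile}.

Now fix $c<-\ln2$. The expansion \eqref{expansion} is valid on any bounded range of $\rho$, with a constant depending on the range. We have $Q\ge(\rho-1)^2$ and $\rho\to e^{-c}>2$. Hence $D_t\le1$ for $N$ large, and the distance equals $1-h(D_t)$. We invert \eqref{expansion} and use \eqref{moments} together with $h(Q^{-2}Y)=0$. This gives
$$
h(D_t)=\rho^{-2}-\frac\delta2(1+\rho^{-2})+O(\omega^2).
$$
By \eqref{asym}, $\delta=2\omega+O(N^{-2})$ and $\rho^{-2}=e^{2c}(1+4\omega)+O(N^{-2})$. The last formula follows.
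\end{proof}

The distance to $h$ is non-increasing along a convolution semigroup, so each $\Phi_r$ is non-increasing. By Lemma \ref{profile}, it is a cutoff profile in the sense of the introduction. No two of these profiles differ by an affine change of variable: the left tail forces such a change to be trivial, and the right tail then determines $r$.

\section{The Real Part of the Fundamental Character}

We return to the quantity in \eqref{old}. Fix $c\in\R$, and assume that $\beta\ln N/\alpha\to r$. In this section $\rho=e^{-c}$. Let $\widetilde\mu_N$ be the law of $x$ under $\psi_{t_N}^{(\alpha,\beta)}$. This is the measure that represents $\widetilde\psi_{t_N}$ in \cite{Del24}. In our notation, the limit measure of that paper is
$$
\eta_c^r=\E\big[\nu_{\rho\cos T_r}\big].
$$
Its restriction to $[-2,2]$ is $f_c^r\nu$, where $f_c^r=\E[1/G_{\rho\cos T_r}]$.

We will use the following theorem of T. Kato (\cite{Kat57}; see also \cite[Chap X, Sec 4]{Kat66}). Let $H$ and $H_N$ be self-adjoint operators such that $H_N-H\to0$ in trace norm. Then the wave operators $W_N$ of the pairs $(H_N,H)$ exist. They are isometries defined on the absolutely continuous subspace of $H$, they intertwine $H$ with $H_N$, and $W_N\xi\to\xi$ for every $\xi$ in that subspace.

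\begin{thm}\label{marginal}
For all $c\in\R$ and $r\in[0,\infty]$, the restriction of $\widetilde\mu_N$ to $[-2,2]$ converges in norm to $f_c^r\nu$. In particular,
$$
\dtv(\widetilde\mu_N,\nu)\underset{N\to\infty}{\longrightarrow}\dtv(\eta_c^r,\nu).
$$
\end{thm}

\begin{proof}
The second claim follows from the first, since $\dtv(\mu,\nu)=\sup_{B\subset[-2,2]}(\nu(B)-\mu(B))$ for any probability measure $\mu$.

\smallskip
\underline{Step 1: Case $r=0$.} By Theorem \ref{lebesgue} and \eqref{L1}, the measure $\widetilde\mu_N$ dominates a measure on $[-2,2]$ that converges in norm to $G_\rho^{-1}\nu$. By \eqref{radial}, $\widetilde\mu_N\to\nu_\rho$ in moments, hence weakly. So $\limsup\widetilde\mu_N([-2,2])\le\int G_\rho^{-1}\dd\nu$, and the excess mass on $[-2,2]$ tends to zero.

\smallskip
\underline{Step 2: Case $r>0$.} Let $\mu_{N,\theta}$ be the law of $x_\theta$ under $\varphi_{\alpha t_N}$. The density of $T_{\beta t_N/N}$ modulo $2\pi$ converges uniformly to that of $T_r$. By \eqref{mixture} and dominated convergence, it suffices to show that, for fixed $\theta$, $\mu_{N,\theta}\to\nu_{\rho\cos\theta}$ in norm on $[-2,2]$.

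Let $q=\rho/\sqrt2$. By Lemma \ref{ortho} and Equations \eqref{lip}, \eqref{asym} and \eqref{gt}, we can write $\mu_{\alpha t_N}=f_N\nu+m_N\delta_{y_N}$, where
$$
f_N\to G_q^{-1}\text{ in }\Lp^1(\nu),\quad m_N\to(1-q^{-2})_+\et y_N\to q+1/q.
$$
On $\Lp^2(\nu)\oplus\C$, let $M_N$ be the direct sum of multiplication by $y$ and of the scalar $y_N$, and let $\xi_N=(\sqrt{f_N},\sqrt{m_N})$. These converge in norm to an operator $S$ and a unit vector $\xi$. The spectral measure of $S$ at $\xi$ is $\nu_q$.

Let $U_N$ be the plane rotation taking $\xi$ to $\xi_N$, and let $S_N=U_N^*M_NU_N$. The spectral measure of $S_N$ at $\xi$ is $\mu_{\alpha t_N}$. The difference $S_N-S$ has rank at most $5$ and tends to $0$ in norm. Identify the space with $\ell^2(\N)$ in such a way that $\xi=\mathbf e_0$, and set
$$
H_N=\pi_{S_N}(x_\theta)\et H=\pi_S(x_\theta).
$$
Then $H_N-H\to0$ in trace norm. By Lemma \ref{model} (i), the spectral measure of $H_N$ at $\Omega$ is $\mu_{N,\theta}$. That of $H$ is $\nu_{\rho\cos\theta}$, since \eqref{radial} gives $\varphi_{\nu_q}(P_n(x_\theta))=(\rho\cos\theta)^n$.

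The vector $\zeta=\mathbf 1_{[-2,2]}(H)\Omega$ is therefore in the absolutely continuous subspace of $H$. Since $\nu_{\rho\cos\theta}$ has no atom at $\pm2$, we have $\mathbf 1_{[-2,2]}(H_N)\Omega\to\zeta$. Kato's theorem then gives
$$
\big\|\mathbf 1_{[-2,2]}(H_N)\Omega-W_N\zeta\big\|\longrightarrow0.
$$
The spectral measures of $H_N$ at these two vectors are the restrictions to $[-2,2]$ of $\mu_{N,\theta}$ and of $\nu_{\rho\cos\theta}$. Their difference thus tends to $0$ in norm.
\end{proof}

For $r>0$, the variable $x$ detects only part of the distance to equilibrium.

\begin{prop}\label{strict}
For every $c\in\R$ we have $\Phi_0(c)=\dtv(\eta_c^0,\nu)$, and $\Phi_r(c)>\dtv(\eta_c^r,\nu)$ for all $r\in(0,\infty]$.
\end{prop}

\begin{proof}
We have $\dtv(\eta_c^r,\nu)=\int_B(1-f_c^r)\dd\nu$, where $B=\{f_c^r<1\}$. This settles the case $r=0$. Let $r>0$, and write $T=T_r$, $F=F_{c,r}$ and $e=\mathbf 1_B(x)$. Since $\eta_c^r(P_2)=\rho^2\E[\cos^2T]>0$, we have $\eta_c^r\ne\nu$, and so $\nu(B)>0$.

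Realise $x$ and $x'$ on the full Fock space over an orthonormal pair $\xi_1,\xi_2$. The operators $P_n(x_\theta)$ and $P_i(x)YP_j(x)$ send the vacuum to
$$
(\xi_1\cos\theta+\xi_2\sin\theta)^{\otimes n}\et\xi_1^{\otimes i}\otimes\xi_2^{\otimes2}\otimes\xi_1^{\otimes j}
$$
respectively. For $0<q<1$ and polynomials $k,l$, it follows that
\begin{align}
h\big(G_q(x_\theta)^{-1}k(x)\big)&=\nu_{q\cos\theta}(k),\label{wick1}\\
h\big(G_q(x_\theta)^{-1}k(x)Yl(x)\big)&=q^2\sin^2\theta\;\nu_{q\cos\theta}(k)\,\nu_{q\cos\theta}(l).\label{wick2}
\end{align}
These identities extend to $q=1$ by \eqref{lip}, and then to bounded Borel functions by normality.

Suppose that $c<0$. Since $G_\rho=\rho^2G_{1/\rho}$, Equation \eqref{wick1} gives $h(Fe)=\int_B\widehat f\dd\nu$, where $\widehat f=\E[\rho^{-2}/G_{\cos T/\rho}]$. Almost surely,
$$
\rho^2G_{\cos T/\rho}-G_{\rho\cos T}=(\rho^2-1)\sin^2T>0.
$$
So $\widehat f<f_c^r$ on $(-2,2)$, and $\Phi_r(c)\ge h((1-F)e)>\dtv(\eta_c^r,\nu)$.

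Suppose that $c\ge0$. Then $\int f_c^r\dd\nu=1$, so $\nu(B)<1$. By \eqref{wick1}, $\dtv(\eta_c^r,\nu)=h(Ze)\le h(Z_+)=\Phi_r(c)$, where $Z=1-F$. Equality would force $Z_+(1-e)=0=eZ_-$, and hence $eF(1-e)=0$. But \eqref{wick2} gives
$$
h\big(eF(1-e)Y\big)=\rho^2\,\E\big[\sin^2T\;\nu_{\rho\cos T}(B^c)\,\nu_{\rho\cos T}(B)\big]>0.\qedhere
$$
\end{proof}

We end with two comments on the scope of these results. It was also conjectured in \cite{Del24} that the singular part lies outside the support of $\nu$. Theorem \ref{lebesgue} proves the analogue for the state itself, at every $N$ and $t$. For the law of $x$, Theorem \ref{marginal} shows only that the singular mass inside $[-2,2]$ tends to zero.

Next, parameters that do not depend on $N$ lead to $r=0$ or $r=\infty$. In both cases the profile is a one-dimensional integral against an algebraic measure, by Proposition \ref{strict} and Appendix A. For $0<r<\infty$ and $c>-\ln2$, we know no expression for $\Phi_r(c)$ simpler than its definition.

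\section*{Appendix A}

We compute the law that governs $\Phi_\infty$. Let $c\ne0$, $\rho=e^{-c}$ and $A=1+\rho^2$. The operator $F=F_{c,\infty}$ is bounded and invertible. If $\varpi_c$ denotes the law of $F^{-1}$, then
$$
\Phi_\infty(c)=\int(1-1/y)_+\dd\varpi_c(y).
$$
The value at $c=0$ follows by continuity.

\begin{propA}
The Stieltjes transform $M(z)=\int(y-z)^{-1}\dd\varpi_c(y)$ is the unique branch, with $zM\to-1$ at infinity, of the cubic equation
$$
(2A-\rho^2M)\big((AM+1)^2-z^2M^2\big)=L M,\quad\text{where}\quad
L=\begin{cases}(2+\rho^2)^3&\text{if }c>0,\\\rho^{-2}(1+2\rho^2)^3&\text{if }c<0.\end{cases}
$$
\end{propA}

\begin{proof}
Let $q=\rho/\sqrt2$, let $U$ be the shift on $\ell^2(\Z)$, and let $\Pi_0$ be the projection onto the coordinate $0$. By Fourier transform, $H=q(\chi_+\otimes U+\chi_-\otimes U^*)$ is the direct integral of the operators $\rho x_\theta$. Hence $\|H\|=2\rho<A$, and every diagonal entry of $\Gamma^0=(A-H)^{-1}$ equals $F$.

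For $z<0$, set $\Gamma=(A-z\Pi_0-H)^{-1}$ and $M_n=h(\Gamma_{nn})$. We have $\Gamma=\Gamma^0+z\Gamma\Pi_0\Gamma^0$ and $\|\Gamma^0_{0n}\|\to0$. It follows that
$$
M_0=M(z)\et M_n\underset{n\to\infty}{\longrightarrow}M_\infty:=h(F)=\min(1,\rho^{-2}).
$$
Exchanging $\chi_+$ and $\chi_-$ shows that $M_{-n}=M_n$.

The operator $H$ is an operator-valued semicircular element with covariance $a\mapsto q^2(UaU^*+U^*aU)$, and this map preserves diagonal operators. The usual equation for its Cauchy transform \cite{Spe98}, obtained by sorting the noncrossing pairings in the Neumann series of $\Gamma$ according to the partner of the first letter, reads
$$
\frac1{M_n}=A-z\mathbf 1_{n=0}-q^2(M_{n-1}+M_{n+1}).
$$

For $n\ge1$ this is a recurrence of McMillan type \cite{McM71}, and it has a first integral. Indeed, the symmetric polynomial
$$
I(y,y')=(A-q^2y)(A-q^2y')(1+q^2yy')
$$
is quadratic in $y$, and the sum of its roots is $(A-1/y')/q^2$. So $I(M_{n-1},M_n)=I(M_n,M_{n+1})$ for $n\ge1$. Letting $n\to\infty$ gives $I(M_0,M_1)=I(M_\infty,M_\infty)=L/8$.

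The equation at $n=0$ gives $2q^2M_1=A-z-1/M_0$. Substituting it yields the cubic for $z<0$, hence everywhere by analytic continuation. In the variables $v=zM$ and $1/z$, the cubic reduces to $2A(1-v^2)=0$ at infinity. The root $v=-1$ is simple, so the branch is unique.
\end{proof}

\end{document}
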